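# Proof of $d_{x^2-y^2}$ pairing and dilute pair condensation in a three-band Hubbard model in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairing in the translation-invariant three-band Hubbard model is established rigorously, with the on-site Cu repulsion $U_d$ as the only interaction. We work in the Mott-Hubbard regime near the band insulator, in an open range of parameters where a direct Cu–Cu transfer nearly cancels the oxygen-mediated one. Two carriers form a $d_{x^2-y^2}$ singlet whose binding energy stays finite in infinite volume. A dilute gas of these pairs does not collapse. Its pairing correlation $S_d$ is essentially equal to the number of pairs, and grows at least as $\ln L$ along a sequence of $L\times L$ systems with fixed couplings. At a fixed small pair density $\rho$, coherence extends over regions containing of order $|\ln\rho|$ pairs. Long-range order at fixed density is not proved.

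---

Whether repulsion alone can pair the carriers in a CuO$_2$ plane has so far been judged mainly from numerical calculations. The usual setting is Emery's three-band model [1]. In the hole picture, and with a direct Cu–Cu transfer retained, it reads

$$
\begin{aligned}
\mathcal H={}&t_{dp}\sum_{\langle i,a\rangle\sigma}(d^\dagger_{i\sigma}p_{a\sigma}+{\rm h.c.})
+t_{pp}\sum_{\langle a,a'\rangle\sigma}(p^\dagger_{a\sigma}p_{a'\sigma}+{\rm h.c.})\\
&+t_{dd}\sum_{\langle i,j\rangle\sigma}(d^\dagger_{i\sigma}d_{j\sigma}+{\rm h.c.})
+\Delta\varepsilon\sum_{a\sigma}n^p_{a\sigma}+U_d\sum_i n^d_{i\uparrow}n^d_{i\downarrow}.
\end{aligned}\tag{1}
$$

We take $L\times L$ unit cells with periodic boundary conditions.

Kuroki and Aoki [2] studied the case $t_{dd}=0$ by quantum Monte Carlo for $L\le8$. They found that the $d_{x^2-y^2}$ correlation $S_d$ starts to grow with $L$ once $U_d$ and $\Delta\varepsilon$ exceed the band width. Constrained-path calculations did not confirm this growth [3]. Embedding, dynamical-cluster and tensor-network methods have since found $d$-wave superconductivity [4], with a marked sensitivity to the transfer integrals [5]. Each of these methods involves a finite size or an approximation. The rigorous results for uniform repulsive Hubbard models exclude superconductivity, at positive temperature in two dimensions [6] and at half filling on bipartite graphs [7].

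Controlled pairing mechanisms are known in other models. Examples are weakly coupled plaquettes [8] and doped band insulators in which interband excitations produce an attraction [9]. Imada and Kohno proposed flattening a band while preserving two-particle processes [10]. When an intersite attraction is put in by hand, a diagonal transfer is known to give light $d$-wave pairs [11]. Condensation of dilute pairs has been derived within BCS theory [12].

To our knowledge, none of the following questions has had a rigorous answer for the uniform model (1).

(i) Can $U_d$ alone bind two carriers in the $d_{x^2-y^2}$ channel, uniformly in $L$?

(ii) If so, do the pairs avoid collapsing into larger clusters?

(iii) Does $S_d$ then grow without bound?

We answer all three affirmatively in a definite range of parameters, by combining the ideas of Refs. [9–11] with an operator inequality that holds at fixed couplings for all large $L$.

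Write $t=t_{dp}$ and $U=U_d$, and assume $U>0$ and $D=\Delta\varepsilon-U>0$. Let $|0\rangle$ have two holes on every Cu and none on O. The *carriers* are created by $c^\dagger_{i\sigma}=d_{i\sigma}$. We define $N$ as $2L^2$ minus the total number of holes, and $E(N)$ as the lowest energy at given $N$. The relevant scales are

$$
J=\frac{4t^4U^2}{D^2(D+U)^3},\qquad t'=-\frac{2t_{pp}t^2}{D^2},\qquad
t_1=\frac{t^2}{D}-t_{dd}+2t'+\theta t^4 .\tag{2}
$$

Here $\theta=\theta(U,D)$ is a fourth-order coefficient defined below, whose value is not needed. With $\eta=t'/J$, we consider the region

$$
0<\eta\le\eta_0,\qquad 0<t\le\eta^2D,\qquad |t_1|\le\eta t' .\tag{3}
$$

It has a nonempty interior, and $t_{pp}<0$ as in Ref. [2]. Throughout, $c$ and $C$ denote positive constants that depend only on $U$ and $D$.

The pair field of Ref. [2] is $\sum_x\Delta_x$, where

$$
\Delta_x=\tfrac12\sum_{e=e_1,e_2}s_e\sum_{o=d,p^x,p^y}(o_{x\uparrow}o_{x+e\downarrow}+o_{x+e\uparrow}o_{x\downarrow}),\qquad s_{e_1}=-s_{e_2}=1 .
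$$

For an $\ell\times\ell$ square $\Lambda$, put $\Delta_\Lambda=\sum_{x\in\Lambda}\Delta_x$. Let $S_d(\ell)$ be $\langle\Delta_\Lambda^\dagger\Delta_\Lambda+\Delta_\Lambda\Delta_\Lambda^\dagger\rangle/2\ell^2$, averaged over the position of $\Lambda$. Then $S_d(L)$ is the $S_d$ of Ref. [2], normalized per unit cell. The extended $s$-wave correlation $S_s(\ell)$ is defined in the same way with $s_e\equiv1$.

**Theorem.** *For every $U,D>0$ there are $\eta_0,\rho_0,L_0>0$ such that the following hold under (3) for all $L\ge L_0$.*

*(a) The $N=2$ ground state is unique. Relative to the $N=0$ ground state, it is a singlet of zero momentum and $d_{x^2-y^2}$ symmetry. Its binding energy is*

$$2E(1)-E(0)-E(2)=\tfrac12J\,[1+O(\sqrt\eta)].$$

*(b) With $\mu=[E(2)-E(0)]/2$, we have $E(N)\ge E(0)+\mu N$ for every $N$. For odd $N$ with $1\le N\le L$,*

$$E(N)-\tfrac12[E(N-1)+E(N+1)]\ge cJ .$$

*(c) Let $N=2M$ and $0<\rho=M/L^2\le\rho_0$. For $1\le\ell\le L$, let $m=\rho\ell^2$ be the mean number of pairs in $\Lambda$. Every ground state satisfies*

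$$
\Big|\sqrt{S_d(\ell)}-\sqrt m\Big|\le C\sqrt m\Big(\eta+\sqrt{m/|\ln\rho|}\Big)+C,
\qquad
\sqrt{S_s(\ell)}\le C\sqrt m\,(\eta+\sqrt\rho)+C.\tag{4}
$$

Taking $\ell=L$ and $M=\lfloor c\ln L\rfloor$ in (4) gives $S_d\ge c'\ln L$ for large $L$. If $M\to\infty$ and $M/\ln L\to0$, then $S_d/M=1+O(\eta)+o(1)$. This is essentially complete condensation in the sense of Yang [13]. At fixed small $\rho$ and for arbitrarily large $L$, $S_d(\ell)$ grows as $\rho\ell^2$ until it reaches order $|\ln\rho|$. In any Slater determinant, by contrast, $S_d(\ell)$ is bounded by an absolute constant.

The proof has four parts.

(i) We compute the effective Hamiltonian to fourth order in $t$.

(ii) We express it through positive operators that describe a gas of singlet dimers.

(iii) We dress the vacuum and the one-pair band *exactly*. This step is needed because any fixed error per site would overwhelm the energy of a sufficiently dilute gas.

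(iv) We bound that energy and deduce (4).

We first fix the notation for locality. An even operator $A$ has *size $a$ at $x$* if $\|A\|\le Ca$ and, for each $r\ge 0$, some $A_r$ supported within distance $r$ of $x$ obeys

$$\|A-A_r\|\le Ca\,e^{-cr^\kappa}.$$

The constants $C,c,\kappa>0$ may change at each of our finitely many steps. An *interaction of size $a$* is a sum of such operators over $x$.

We use the Lieb-Robinson bound for fermions in the following form [14]. Evolution for a time $u$ under an interaction of size 1 preserves this class, and multiplies the bound on the tails by at most $Ce^{C|u|}$. In particular, if $\mathcal U$ is generated in unit time by an interaction of size $\epsilon\le1$, then $\mathcal U^\dagger A\mathcal U-A$ has size $\epsilon a$.

We now turn to the effective Hamiltonian. Up to a constant and a multiple of $N$, the on-site part of (1) is

$$
H_0=U\sum_i c^\dagger_{i\uparrow}c_{i\uparrow}c^\dagger_{i\downarrow}c_{i\downarrow}+D\sum_{a\sigma}n^p_{a\sigma}.
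$$

Let $\mathcal L=\ker H_0$, and let $\mathcal L_N$ be its part with given $N$. From here on, $n_i$ projects on single carrier occupancy of Cu site $i$, and "occupied" means $n_i=1$. We put $N_1=\sum_in_i$, so that $\pm(N_1-N)\le CH_0$. The operator $\tilde c_{i\sigma}$ is $c_{i\sigma}$ restricted to transitions from an occupied to an empty site.

Under (3), $t_{pp}=O(t^2)$ and $t_{dd}=t^2/D+O(t^4)$. The local Schrieffer-Wolff construction [15] gives a finite-range anti-Hermitian $\mathcal S$ of size $t$ with the following property. Through order $t^4$, $e^{\mathcal S}\mathcal He^{-\mathcal S}$ is a sum of connected finite-range terms that commute with $H_0$, and the remainder has size $t^5$. The construction divides only by nonzero energy differences of $H_0$ on bounded clusters, and these form a finite set. On $\mathcal L$, each term is given by degenerate perturbation theory on its own cluster.

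Put $\alpha=1/D$ and $\beta=1/(D+U)$. Odd orders vanish on $\mathcal L$. At second order the oxygen-mediated carrier transfer $\alpha t^2$ cancels the direct one, $-\alpha t^2$, and only a level shift remains. This is the cancellation that flattens a band on Tasaki's lattice [16]. Since the second-order term depends only on occupation numbers, the choice of perturbation scheme can affect only the nearest-neighbor transfer. There are three kinds of fourth-order terms.

*One Cu–O–Cu link.* Measure each order in the corresponding power of $t$. The $d$-$p$ transfer $v_1$ couples the oxygen to $(c_i+c_j)/\sqrt2$ with amplitude $\sqrt2$. The direct transfer $v_2$ gives the even and odd Cu combinations the energies $\mp\alpha$.

Each symmetry sector contains one state $g\in\mathcal L$. Let $G$ be the inverse of $H_0$ on $\mathcal L^\perp$ and zero on $\mathcal L$. With $\chi=Gv_1g$ and $\xi=v_2g-v_1\chi$, the second- and fourth-order energies are

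$$
\epsilon_2=\langle g,\xi\rangle,\qquad
\epsilon_4=\langle\chi,v_2\chi\rangle-\epsilon_2\lVert\chi\rVert^2-\langle\xi,G\xi\rangle .
$$

With $w=1/(2D+U)=\alpha\beta/(\alpha+\beta)$, we obtain:

| carriers on the link | $\epsilon_2$ | $\lVert\chi\rVert^2$ | $\langle\chi,v_2\chi\rangle$ | $\langle\xi,G\xi\rangle$ |
|---|---|---|---|---|
| none | $-4\alpha$ | $4\alpha^2$ | $-4\alpha^3$ | $4\alpha^3+8\alpha^2w$ |
| one, even | $-2\alpha-\beta$ | $\alpha^2+\beta^2$ | $-4\alpha^2\beta$ | $(\alpha-\beta)^2w$ |
| one, odd | $-2\alpha-\beta$ | $3\alpha^2+\beta^2$ | $0$ | $(3\alpha+\beta)^2w$ |
| triplet | $-2\beta$ | $2\beta^2$ | $-2\alpha\beta^2$ | $0$ |
| singlet | $-2\beta$ | $2\beta^2$ | $2\alpha\beta^2$ | $4\beta^3+4\alpha\beta(\alpha-\beta)$ |

Thus

$$\epsilon_4^{\rm even}+\epsilon_4^{\rm odd}-\epsilon_4^{\rm none}=2\beta^3+2\alpha\beta^2-2\alpha^2\beta .$$

Subtracting this from $\epsilon_4^{\rm triplet}=4\beta^3-2\alpha\beta^2$ and $\epsilon_4^{\rm singlet}=6\alpha\beta^2-4\alpha^2\beta$ leaves $\pm2\beta(\alpha-\beta)^2$. The two-carrier interaction is therefore $+J/2$ for the triplet and $-J/2$ for the singlet.

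*Two links $j$–$i$–$k$.* A link that transfers no carrier gives a connected term only when its virtual process touches the common site $i$. Such terms shift the level or the nearest-neighbor transfer. We define $\theta t^4$ as the total nearest-neighbor transfer from these terms and the one-link terms.

The remaining terms move a carrier from $j$ to $k$. Paths on which a carrier leaves $i$ before another enters pass through $\mathcal L$ and are excluded. On the other paths, let $E=0$ or $U$ be the cost of the extra carrier on $i$, and put $\beta_E=1/(D+E)$. All these paths multiply the same operator. Those on which the two transfers overlap in time contribute

$$
2\alpha^2\beta_E-\frac{(\alpha+\beta_E)^2}{2D+E}=\alpha\beta_E(\alpha-\beta_E).
$$

The first term has one direct transfer, and the second has none. For $E=0$ this vanishes, and the non-overlapping paths are excluded. For $E=U$ the non-overlapping paths add $-(\alpha-\beta)^2/U=-\alpha\beta(\alpha-\beta)$. Hence *there is no three-site term*.

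*One O–O transfer.* Apart from level shifts, each Cu–O–O–Cu path gives the carrier transfer $-t_{pp}t^2/D^2$. There are two such paths between diagonal neighbors and four between nearest neighbors. This accounts for $t'$ and $t_1$ in (2).

Collecting the terms, we have

$$
e^{\mathcal S}\mathcal He^{-\mathcal S}={\rm const}+\mu_0N+H_0+F+H_J+T+R_0,\tag{5}
$$

$$
H_J=\frac J2\sum_{\langle ij\rangle}n_in_j\Pi_{ij},\qquad
T=\sum_{i,k\ {\rm diagonal}}T_{ki},\qquad T_{ki}=t'\sum_\sigma\tilde c^\dagger_{k\sigma}\tilde c_{i\sigma}.
$$

Here $\Pi_{ij}$ exchanges two spins, and the sum in $T$ is over ordered pairs. The operator $F$ consists of finite-range terms of size $t^2$ that annihilate $\mathcal L$, so $\pm F\le Ct^2H_0$. The remainder $R_0$ contains the transfer $t_1$ and all higher orders. By (3), it has size

$$\lambda=\eta t' .$$

We next rewrite $H_J$ and $T$ in terms of dimers. For a Cu–Cu bond $b=\langle ij\rangle$, let $s_b=1$ if it is horizontal and $s_b=-1$ if it is vertical. Define

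$$
B_b=\frac{s_b}{\sqrt2}(\tilde c_{j\downarrow}\tilde c_{i\uparrow}+\tilde c_{i\downarrow}\tilde c_{j\uparrow})\prod_l(1-n_l),
$$

where $l$ runs over the six Cu neighbors of $b$. The commuting projections $m_b=B_b^\dagger B_b$ detect an isolated singlet, which we call a dimer. The states $|b\rangle=B_b^\dagger|0\rangle$ span the one-dimer space $\mathcal D$.

Write $b\sim b'$ for perpendicular bonds that share a site, and $j\sim i$ for neighboring Cu sites. Put

$$
K=\sum_{b\sim b'}(B_b-B_{b'})^\dagger(B_b-B_{b'}),\qquad
N_u=N_1-2\sum_bm_b,\qquad
q_i=n_i\Big(1+\sum_{j\sim i}n_j\Pi_{ij}\Big).
$$

The sum in $K$ is over unordered pairs, and $N_u$ counts the occupied sites outside dimers. Clearly

$$H_J=\tfrac J4\sum_iq_i-\tfrac J4N_1 .$$

Let $Y_i$ project on the states in which $i$ is occupied but belongs neither to a dimer nor to an isolated, fully occupied plaquette.

**Lemma 1.** *$q_i\ge0$, and $Y_i\le C\sum_{|l-i|_1\le2}q_l$.*

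*Proof.* Let $A$ be any set of $z$ occupied sites other than $i$, with total spin $s$. As in Anderson's bound [17],

$$
1+\sum_{j\in A}\Pi_{ij}=1+\frac z2+2\mathbf S_i\cdot\mathbf S_A\ge\frac z2-s\ge0.\tag{6}
$$

A zero mode requires $z\ge1$ and full symmetry in the spins of $A$. In particular $q_i\ge0$.

The second assertion concerns a fixed finite cluster, so it suffices to compare kernels. Fix an occupation pattern with $i$ occupied, and let $q_l\psi=0$ for $|l-i|_1\le2$. If such an occupied site $l$ has $z_l$ occupied neighbors, the symmetry gives $\langle\Pi_{lj}\rangle=-1/z_l$ for each neighbor $j$.

Suppose the occupied cluster of $i$ contained a site $j'$ at graph distance three, along a path $i,j,k,j'$. Then $\Pi_{jj'}\psi=\psi$, so $\langle\Pi_{ij'}\rangle=-1/z_i$. Adding $j'$ to the neighbors of $i$ would violate (6).

The cluster thus lies within distance two of $i$, and adjacent sites in it have equal $z_l$. It is therefore a regular complete bipartite graph. On the square lattice this is a bond or a plaquette. On a bond, $q_i\psi=0$ selects the singlet. ∎

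Put $\mathcal G=H_0/\gamma+N_u+K$, with $\gamma=\min(U,D)$. The next lemma shows that small terms are controlled by $\mathcal G$ as soon as they vanish on the vacuum and on single dimers.

**Lemma 2.** *Let each $A_x$ be self-adjoint and of size $a$ at $x$.*

*(a) If $A_x|0\rangle=0$, then $\pm\sum_xA_x\le Ca(N_1+H_0)$.*

*(b) If $A_x$ also annihilates $\mathcal D$, then $\pm\sum_xA_x\le Ca\,\mathcal G$.*

*Proof.* We begin with (b). Let $P_{x,r}$ project on the states in which the ball of radius $r$ about $x$ is in the vacuum, apart from at most one dimer that meets the ball. These projections decrease with $r$. Put $Q_{x,r}=1-P_{x,r}$.

The approximant $A_{x,r}$ acts only inside the ball. On each of the $O((1+r)^2)$ components of $P_{x,r}$, its norm is therefore at most its norm on $|0\rangle$ or on one $|b\rangle$. Hence

$$\|A_xP_{x,r}\|\le a_{r+1}:=Ca(1+r)^2e^{-cr^\kappa}.$$

Set $P_{x,-1}=1$ and $a_0=Ca$. Decompose a vector with the projections $P_{x,r-1}-P_{x,r}$, and bound each matrix element of $A_x$ using the larger of its two radii. This gives

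$$
|\langle A_x\rangle|\le2\sum_{r\ge0}a_r\langle Q_{x,r}\rangle.\tag{7}
$$

If $Q_{x,r}=1$, the ball contains an excitation of $H_0$, an occupied site outside a dimer, or parts of two dimers. Since $B_{b'}^2=0$, for $b\ne b'$ we have

$$
\langle\psi,m_bm_{b'}\psi\rangle=\|B_{b'}B_b\psi\|^2=\|B_{b'}(B_b-B_{b'})\psi\|^2\le\|(B_b-B_{b'})\psi\|^2 .
$$

Telescoping along a path of $O(1+r)$ steps $\sim$ bounds the last expression by terms of $K$. Thus $\sum_xQ_{x,r}\le C(1+r)^8\mathcal G$, and (7) proves (b).

For (a), replace $P_{x,r}$ by the projection $V_{x,r}$ on the vacuum in the ball. Then $\sum_x(1-V_{x,r})\le C(1+r)^2(N_1+H_0)$, and the same argument applies. ∎

For operators that are not self-adjoint, we apply the lemma to $A_x^\dagger A_x$ to bound $\sum_x\|A_x\psi\|^2$.

When $T$ acts on a dimer $\langle ij\rangle$ and moves $i$ to $k$, the dimer is rotated if $k\sim j$ and broken otherwise. The rotations that end in an isolated dimer sum to

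$$
T_{\rm rot}=-t'\sum_{b\sim b'}(B_b^\dagger B_{b'}+{\rm h.c.})=t'K-2t'N_1+2t'N_u .\tag{8}
$$

The minus sign is $s_bs_{b'}$. This is where $t_{pp}<0$ selects the $d$ wave.

The breaking processes that end in two isolated carriers are

$$T_+=\sum T_{ki}\,m_{\langle ij\rangle}\prod_{l\sim k}(1-n_l),$$

summed over $k$ diagonal to $i$ and not adjacent to $j$. They satisfy $[H_J,T_+]=(J/2)T_+$. The generator $\mathcal S'=(2/J)(T_+-T_+^\dagger)$ has size $\eta$, commutes with $H_0$, and obeys $[\mathcal S',H_J]=-T_+-T_+^\dagger$. Conjugating (5) with $e^{\mathcal S'}$ therefore gives

$$
{\rm const}+\mu_0N+H_0+F+H_s+R,\qquad H_s=H_J+T_{\rm rot}+T_{\rm rest},\tag{9}
$$

where $T_{\rm rest}=T-T_+-T_+^\dagger-T_{\rm rot}$. The new remainder $R$ has size $\lambda$. The conjugated $F$ still has size $t^2$ and satisfies $\pm F\le Ct^2H_0$.

To estimate $T_{\rm rest}$, let $\tau$ be its part belonging to one diagonal pair $\{i,k\}$. By construction, $\tau$ annihilates $|0\rangle$ and $\mathcal D$. Let $Z=\prod_l(1-Y_l)$, with $l$ equal or adjacent to $i$ or $k$. We claim that $Z\tau Z=0$.

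Consider a hop $i\to k$ between two states with $Z=1$. If $i$ leaves a plaquette, the other three sites stay connected without forming a plaquette, which $Z$ forbids. If $i$ leaves a dimer $\langle ij\rangle$, then $j$ must form a dimer with $k$, and the hop belongs to $T_{\rm rot}$. The terms $T_+$ leave $j$ isolated and are also forbidden. This proves the claim.

It follows that

$$|\langle\tau\rangle|\le2\|\tau\psi\|\,\|(1-Z)\psi\|+Ct'\|(1-Z)\psi\|^2 .$$

Summing over $\{i,k\}$ and using Lemmas 1 and 2(b), we obtain

$$
|\langle T_{\rm rest}\rangle|\le Ct'\Big(\langle\mathcal G\rangle^{1/2}\Big\langle\sum_iq_i\Big\rangle^{1/2}+\Big\langle\sum_iq_i\Big\rangle\Big)\le C\sqrt\eta\,\langle H_{\rm ref}\rangle ,\tag{10}
$$

where

$$
H_{\rm ref}=H_0+\frac J4\sum_iq_i+2t'N_u+t'K\ \ge\ t'\mathcal G .
$$

We now come to the exact dressing, which yields the central inequality.

**Proposition.** *There are a number $\mu$ and a unitary $\mathcal U$ such that, on the whole Fock space,*

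$$
(1-C\sqrt\eta)H_{\rm ref}\le\mathcal U^\dagger\mathcal H\,\mathcal U-E(0)-\mu N\le(1+C\sqrt\eta)H_{\rm ref}.\tag{11}
$$

*The unitary is a product of four factors, each generated by an interaction of size $\eta$. It is real and commutes with $N$, spin rotations and the lattice symmetries.*

The tool is quasi-adiabatic continuation [18], used in the manner of Bravyi and Hastings [19].

**Lemma 3.** *Let $H(s)=H_*+s\sum_xR_x$, where $H_*$ has size $\Omega$ and each $R_x$ has size $a\le\Omega$. Let a sector be invariant under $H_*$ and every $R_x$. For $0\le s\le s_0\le1$, let $\mathcal P(s)$ project on a group of eigenvalues in that sector, separated from the rest of the sector by at least $c\Omega$. Then a unitary generated by an interaction of size $a/\Omega$ transforms $H(s_0)$ into $H_*+\sum_xR'_x$, where each $R'_x$ has size $a$ and commutes with $\mathcal P(0)$. The same unitary serves all such sectors.*

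*Proof.* Choose a real even function $f$ with $\int f=1$, Fourier transform supported in $(-c\Omega,c\Omega)$, and $|f(u)|\le C\Omega e^{-|\Omega u|^{1/2}}$. Let $W$ be the odd function with $W(u)=\int_u^\infty f$ for $u>0$. With $R_x(u)=e^{iuH(s)}R_xe^{-iuH(s)}$, put

$$
\bar R_x=\int f(u)R_x(u)\,du,\qquad \Gamma=\sum_x\int W(u)R_x(u)\,du .
$$

By the Lieb-Robinson bound, these have sizes $a$ and $a/\Omega$. Each $\bar R_x$ commutes with $\mathcal P(s)$, and integration by parts gives $i[H(s),\Gamma]=\sum_x(\bar R_x-R_x)$.

The solution of $\partial_s\mathcal U=i\Gamma\mathcal U$, $\mathcal U(0)=1$, carries $\mathcal P(0)$ to $\mathcal P(s)$ [18]. Moreover,

$$\partial_s(\mathcal U^\dagger H\mathcal U)=\sum_x\mathcal U^\dagger\bar R_x\mathcal U .$$

We may therefore take $R'_x=\int_0^{s_0}\mathcal U^\dagger\bar R_x\mathcal U\,ds$. The unitary inherits the symmetries of $H(s)$, and it is real when $H(s)$ is real. ∎

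*Proof of the Proposition.* We apply Lemma 3 twice, at two different energy scales.

The first application is to (9), with $H_*=H_0+F+H_s$ and $\Omega$ of order one. The sectors are $N=0,1,2$, and $\mathcal P(0)$ projects on $\mathcal L_N$.

The gap hypothesis follows by continuity. Suppose the gaps are at least $\gamma/2$ up to $s_0$. Then $|0\rangle$ is an eigenvector of each $R'_x$, and we subtract the eigenvalue. In these sectors $N_1\le2+CH_0$, so Lemma 2(a) gives

$$\pm\Big(F+H_s+\sum_xR'_x\Big)\le Ct^2(1+H_0).$$

By the min-max principle, the gaps at $s_0$ then exceed $3\gamma/4$. The same estimate holds at $s=0$, so the hypothesis holds up to $s=1$. We obtain terms $R'_x$ that annihilate $|0\rangle$ and preserve $\mathcal L_1$ and $\mathcal L_2$.

Next, average $R'_x$ over conjugation by $\exp(i\sum_y\vartheta_yh_y)$, where $h_y$ are the on-site terms of $H_0$ and the $\vartheta_y$ are independent. Call the result $R^s_x$. It has size $\lambda$ and commutes with every $h_y$. The difference $R'_x-R^s_x$ annihilates $\mathcal L_0$, $\mathcal L_1$ and $\mathcal L_2$.

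The second application is to $H_s+s\sum_xR_x^s$, with $\Omega=J$ and the sector $\mathcal L_2$. There $H_J$ equals $-J/2$ on $\mathcal D$ and is nonnegative on the complement. By Lemma 2(a), the other terms have norm at most $Ct'$ on $\mathcal L_2$. Since $H_s$ preserves $\mathcal D$, the projection $\mathcal P(0)$ is that on $\mathcal D$, and the gap is at least $J/4$.

This second unitary commutes with $H_0$. It therefore preserves both the bound on $F$ and the vanishing of $R'_x-R_x^s$ on $\mathcal L_0,\mathcal L_1,\mathcal L_2$. Altogether,

$$
\mathcal U^\dagger\mathcal H\,\mathcal U={\rm const}+\mu_0N+H_0+\tilde F+H_s+\sum_x\tilde R_x ,\tag{12}
$$

where $\pm\tilde F\le Ct^2H_0$. Each $\tilde R_x$ has size $\lambda$, annihilates $|0\rangle$ and preserves $\mathcal D$.

It remains to extract the action on $\mathcal D$. A similar separation is used for parent Hamiltonians of the $W$ state [20]. Put $h^x_{bb'}=\langle b|\tilde R_x|b'\rangle$. Since $\tilde R_x|0\rangle=0$, these elements decay as a stretched exponential in the distance of either bond from $x$. The operator

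$$\tilde R_x-\sum_{bb'}h^x_{bb'}B_b^\dagger B_{b'}$$

thus has size $\lambda$ and annihilates $|0\rangle$ and $\mathcal D$. By Lemma 2(b), its sum over $x$ lies between $\pm C\lambda\mathcal G$.

The matrix $h=\sum_xh^x$ is real, symmetric and invariant under the lattice symmetries. These act transitively on the bonds, so all rows of $h$ have the same sum $\nu=O(\lambda)$. Hence

$$
\sum_{bb'}h_{bb'}B_b^\dagger B_{b'}=\frac\nu2(N_1-N_u)-\frac12\sum_{bb'}h_{bb'}(B_b-B_{b'})^\dagger(B_b-B_{b'}).
$$

By telescoping, the last sum lies between $\pm C\lambda K$.

Insert this into (12), together with (8), (10) and $\pm(N_1-N)\le CH_0$. Since $\lambda\mathcal G\le\eta H_{\rm ref}$, we obtain (11) with $\mu=\mu_0-J/4-2t'+\nu/2$. The constant equals $E(0)$ because $H_{\rm ref}\ge0$ and $H_{\rm ref}|0\rangle=0$. ∎

We can now prove the Theorem. For $N=2$, the kernel of $H_{\rm ref}$ is spanned by $\sum_b|b\rangle$, which is a $d_{x^2-y^2}$ singlet of zero momentum. For $N=1$, the lowest eigenvalue of $H_{\rm ref}$ is $J/4+2t'$. With (11), these facts prove (a), identify $\mu$, and give the first assertion of (b).

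For the rest we need the following bound, which has the familiar form for a dilute two-dimensional Bose gas [21]:

$$
E(2M)-E(0)-2\mu M\le Ct'M\rho/|\ln\rho| .\tag{13}
$$

Take a trial state of $M$ dimers with amplitude $\Phi_M=\prod_{k<l}\phi(|b_k-b_l|)$, where distances are between bond midpoints and

$$
\phi(r)=\min\Big\{1,\frac{\ln_+(r/3)}{\ln(r_0/3)}\Big\},\qquad r_0=c\rho^{-1/2}.
$$

All the dimers are isolated, so only $t'K$ contributes to $\langle H_{\rm ref}\rangle$.

Let $Z_n=\sum\Phi_n^2$, summed over ordered $n$-tuples of bonds. For a tuple $X$, let $\phi_X(b)=\prod_{y\in X}\phi(|b-y|)$. This product equals 1 on all but $CMr_0^2\le L^2$ of the $2L^2$ bonds. Hence $Z_n\ge L^2Z_{n-1}$ for $n\le M$. We have

$$
\langle K\rangle=\frac M{Z_M}\sum_{b\sim b'}\sum_X\Phi_{M-1}(X)^2\,|\phi_X(b)-\phi_X(b')|^2 .
$$

The difference is at most $\sum_{y\in X}g(|b-y|)$, where $g(r)=C/[(1+r)\ln r_0]$ for $r\le r_0+1$ and $g=0$ otherwise. Summed over bonds, $\sum g^2\le C/\ln r_0$ and $\sum g\le Cr_0/\ln r_0$.

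On expanding the square, the diagonal terms contribute at most $CMZ_{M-1}/\ln r_0$ to the double sum. In the cross terms, which occur only for $M\ge3$, we drop the factors of $\Phi_{M-1}$ that contain the two selected dimers. Their contribution is then at most

$$
CM^2L^2Z_{M-3}\Big(\sum g\Big)^2\le CMZ_{M-1}/\ln^2r_0 .
$$

Thus $\langle K\rangle\le CM\rho/\ln r_0$, and (11) gives (13).

For odd $N$, a state in $\mathcal L$ cannot consist of dimers and plaquettes alone. Hence $H_0/\gamma+\sum_iY_i\ge1$, and Lemma 1 gives $H_{\rm ref}\ge cJ$. For $M\le L$, the right side of (13) is at most $Ct'=C\eta J$. This completes (b).

To prove (c), let $\Psi$ be a ground state, and put $\varphi=\mathcal U^\dagger\Psi$ and $\zeta=\rho/|\ln\rho|$. By (11) and (13),

$$
\langle\mathcal G\rangle_\varphi\le CM\zeta,\qquad
\sum_b\langle m_b\rangle_\varphi=M[1+O(\zeta)],\qquad
\langle N_1+H_0\rangle_\varphi\le CM.\tag{14}
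$$

For a family $A_x$, put $A_\Lambda=\sum_{x\in\Lambda}A_x$. Let $[A]$ be the root mean square of $\|A_\Lambda\varphi\|$ over the positions of $\Lambda$. If the $A_x$ have size $a$, then

$$
[A]^2\le\frac{\ell^4}{L^2}\sum_x\|A_x\varphi\|^2,\qquad
\big|[A]^2-[A^\dagger]^2\big|\le Ca^2\ell^2.\tag{15}
$$

The first inequality is Cauchy-Schwarz. The second follows from the bound $Ca^2\ell^2$ on the commutator of $A_\Lambda$ and $A_\Lambda^\dagger$.

Let $B_{x,1}$ and $B_{x,2}$ belong to the bonds from $x$ to $x+e_1$ and $x+e_2$. Put $\mathcal B_x=B_{x,1}+B_{x,2}$. Then

$$
\mathcal U^\dagger\Delta_x^\dagger\,\mathcal U=\mathcal B_x/\sqrt2+X_x+X'_x+I_x .
$$

The three corrections are estimated as follows.

The operator $X_x$ is the difference between the bare $d$-$d$ term and $\mathcal B_x/\sqrt2$. It annihilates $|0\rangle$ and $\mathcal D$. The operator $X'_x$ is the $p$-$p$ term, and its adjoint annihilates $|0\rangle$ and $\mathcal D$. Lemma 2(b), (14) and (15) give

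$$[X]+[X']\le C\ell^2\sqrt{\rho\zeta}+C\ell .$$

The dressing correction $I_x$ has size $\eta$ and lowers $N$ by two. Write it as $\sum_rI_{x,r}$, where $I_{x,r}$ is supported in the ball of radius $r$, lowers $N$ by two, and has stretched-exponentially small norm. The part $\sum_rI_{x,r}(1-V_{x,r})$ annihilates $|0\rangle$. So does the adjoint of the other part, $\sum_rI_{x,r}V_{x,r}$, because $V_{x,r}I_{x,r}V_{x,r}=0$. Lemma 2(a), (14) and (15) give

$$[I]\le C\eta\ell^2\sqrt\rho+C\ell .$$

For the main term we use

$$\|\mathcal B_x\varphi\|^2=2\|B_{x,1}\varphi\|^2+2\|B_{x,2}\varphi\|^2-\|(B_{x,1}-B_{x,2})\varphi\|^2 .$$

By (14), its spatial average is $2\rho[1+O(\zeta)]$. Telescoping with the bound on $\langle K\rangle_\varphi$ shows that the root mean square over $x$ of $\|(\mathcal B_{x+y}-\mathcal B_x)\varphi\|$ is at most $C|y|\sqrt{\rho\zeta}$. Therefore

$$
[\mathcal B]=\ell^2\sqrt{2\rho}\,\big[1+O(\ell\sqrt\zeta)\big].
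$$

Finally, (15) gives $S_d(\ell)=[\mathcal U^\dagger\Delta^\dagger\mathcal U]^2/\ell^2+O(1)$. Since $\ell^2\zeta=m/|\ln\rho|$, this proves the first inequality in (4).

For the extended $s$ wave, $\mathcal B_x$ is replaced by $B_{x,1}-B_{x,2}$. The corresponding norm $[\,\cdot\,]$ is at most $C\ell^2\sqrt{\rho\zeta}$, which proves the second inequality. ∎

We close with a comment on how this result relates to the numerical evidence and to the cuprates. The region (3) lies deep in the strong-correlation regime of Ref. [2], since $U_d$ and $\Delta\varepsilon$ far exceed the band width. The ratio $U_d/\Delta\varepsilon$ may take any value between 0 and 1. The two signatures reported there, a growing $S_d$ and a much weaker extended $s$-wave correlation, both follow from (4).

The effective interaction is not that of the $t$-$J$ model. It is $J(\mathbf S_i\cdot\mathbf S_j+n_in_j/4)$ rather than $J(\mathbf S_i\cdot\mathbf S_j-n_in_j/4)$. By (6), this sign lets the exchange bind a pair while no larger cluster gains more energy per carrier.

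The result has three limitations.

(i) It needs a tuned $t_{dd}$ and small transfer integrals, and we have not optimized the constants.

(ii) The hole doping is $\delta=1-2\rho$, far from the value $\delta\approx0.15$ studied in Ref. [2]. The charge-transfer regime is not covered.

(iii) At fixed density, (4) gives coherence up to $\ell\sim(|\ln\rho|/\rho)^{1/2}$. This exceeds the pair spacing by a factor that diverges as $\rho\to0$, but it is not off-diagonal long-range order in the thermodynamic limit.

In summary, we have proved that on-site repulsion alone produces $d_{x^2-y^2}$ pairs in a translation-invariant three-band Hubbard model. The pairs have a finite binding energy in infinite volume and are stable against clustering. In the dilute limit they condense, with a pairing correlation that is unbounded in the system size.
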